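\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sym}{\mathrm{Sym}_N^+}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Rotation space random fields in spectral coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulae of Adler, Subag and Taylor for the two
leading Lipschitz--Killing curvatures of rotation space random fields, in every
dimension and for the same kernels and search regions.

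The metric induced by the field is found from one differentiation, and is then
written in terms of the eigenvalues and eigenvectors of the filter matrix. In
these coordinates the boundary of the set of filters is reached by freezing an
eigenvalue, so that its volume and its boundary area are two cases of one change
of variables. No random matrix theory, eigenvalue perturbation or coarea
argument for extreme eigenvalues is needed.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main results of Adler, Subag and Taylor
\cite{AST}. Those results belong to a line of work on detecting signals of
unknown position and shape in noisy images. Siegmund and Worsley \cite{SW}
smoothed an $N$-dimensional image with filters of varying width, and studied the
maximum of the resulting \emph{scale space} field. With Shafie and Sigal
\cite{SSSW} they went on to elliptical filters of varying orientation, and
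analyzed this \emph{rotation space} field for $N=2$.

The tail of such a maximum is approximated by the Gaussian kinematic formula
(GKF), whose geometric inputs are the Lipschitz--Killing curvatures (LKCs) of the
search region in a metric induced by the field. The two leading LKCs of rotation
space were computed for all $N$ in \cite{AST}. One is a volume and the other is
half a boundary area.

The boundary area is the hardest part of \cite{AST}. Filters are indexed by
positive definite matrices with eigenvalues in a given interval, and when the
matrix entries serve as coordinates the boundary of this set is a curved
hypersurface. In \cite{AST} it is the volume \emph{measure} that is transferred
to eigenvalues, and since a volume measure does not determine areas, the boundary
needs an argument of its own. We shall transfer the \emph{metric} instead. This
takes two lines, after which the interior and the boundary differ only in whether
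$N$ or $N-1$ eigenvalues are free to move.

Section~\ref{sec:main} contains the definitions, the statements and a comparison
with earlier work, including the classical sources of our tools.
Section~\ref{sec:before} lists what we take from the literature, and the
remaining sections contain the proofs.

\section{The fields, the GKF and the main results}\label{sec:main}

\subsection{Rotation and scale space fields}

Let $W$ be Gaussian white noise on $\R^N$, so that $\varphi\mapsto\int\varphi\,dW$
is an isometry from $L_2(\R^N)$ to a space of centered Gaussian variables. Let
$h(u)=k(\|u\|^2)$ be a spherically symmetric kernel with $\int h^2=1$. We write
$\Sym$ for the positive definite $N\times N$ matrices, $K=N(N+1)/2$ for its
dimension, $|S|$ for a determinant and a prime for a transpose. The rotation
space field on $\R^N\times\Sym$ is
\begin{equation}\label{eq:field}
f(t,S)=\int_{\R^N}\varphi_{t,S}\,dW,\qquad
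\varphi_{t,S}(u)=|S|^{1/4}\,k\bigl((t-u)'S(t-u)\bigr).
\end{equation}
Fix $0<\sigma_1<\sigma_2$, put $\alpha=\sigma_2^{-2}$ and $\beta=\sigma_1^{-2}$,
and let
\[
\bS=\{S:\alpha I\le S\le\beta I\},\qquad \bD=\{\nu I:\alpha\le\nu\le\beta\}.
\]
For $T\subset\R^N$, rotation space is $T\times\bS$ and scale space is $T\times\bD$.

The kernel enters through the following moments, in which $k$ and its derivative
$\dot k$ are evaluated at $\|u\|^2$:
\[
\gamma=4\int\dot k^2u_1^2\,du,\quad
\rho=\int k\dot k\,u_1^2\,du,\quad
\kappa_4=\int\dot k^2u_1^4\,du,\quad
\kappa_{2,2}=\int\dot k^2u_1^2u_2^2\,du.
\]
A rotation through $\pi/4$ turns $u_1^2-u_2^2$ into $2u_1u_2$. Squaring and
integrating against $\dot k^2$ gives $2\kappa_4-2\kappa_{2,2}=4\kappa_{2,2}$,
that is,
\begin{equation}\label{eq:kappa}
\kappa_4=3\kappa_{2,2}.
\end{equation}
When $N=1$ we take \eqref{eq:kappa} as the definition of $\kappa_{2,2}$. With
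\[
a=\tfrac1{16}+\tfrac12\rho+\kappa_{2,2},\qquad b=2\kappa_{2,2},
\]
the three constants of \cite{AST} are
\begin{equation}\label{eq:constants}
\begin{gathered}
C_{k,N}=(2\pi)^{N(N-1)/4}\sqrt{b^{K-1}(b+Na)}\,
\prod_{j=1}^N\frac{\Gamma(1/2)}{\Gamma(j/2)},\\
D_{k,N}=\sqrt{\frac{b\,(b+Na)}{b+(N-1)a}},\qquad
\widetilde C_{k,N}=\sqrt{N(b+Na)}.
\end{gathered}
\end{equation}

\subsection{Regularity conditions}\label{sec:reg}

As in \cite{AST}, $T$ is a compact domain with $C^2$ boundary, $h$ is $C^2$, and
$f$ has $C^2$ sample paths. Almost sure convergence of jointly Gaussian variables
implies convergence in mean square, so $\varphi_{t,S}$ has directional
derivatives in $L_2(\R^N)$ with respect to $(t,S)$. These agree almost everywhere
with the pointwise derivatives. This is the only use we make of the sample paths.
It also implies that the moments above are finite; see \eqref{eq:derivative}. The
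further nondegeneracy conditions of \cite{AST} are needed for the GKF itself, but
not for computing LKCs.

\subsection{The Gaussian kinematic formula}\label{sec:gkf}

The field induces the Riemannian metric $g(X,Y)=\E\{(Xf)(Yf)\}$. We write $\cH_j$
for $j$-dimensional volume in this metric and $\cH_j^E$ for its Euclidean
counterpart. Let $M$ be a $d$-dimensional regular stratified manifold in the
sense of \cite{AT}, and let $\partial_jM$ be its $j$-dimensional stratum. The
simplest case of the GKF \cite{Taylor,AT} gives the mean Euler characteristic of
an excursion set as
\[
\E\,\chi\bigl(M\cap\{f\ge u\}\bigr)=\cL_0(M)\,\mathbb{P}\{N(0,1)\ge u\}
+e^{-u^2/2}\sum_{j=1}^d(2\pi)^{-(j+1)/2}\cL_j(M)H_{j-1}(u),
\]
where the $H_j$ are Hermite polynomials and the $\cL_j$ are the LKCs with respect
to $g$. For large $u$ the last two terms of the sum dominate. For these the
general definition \cite[Section~10.7]{AT} reduces to
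\begin{equation}\label{eq:lkc}
\cL_d(M)=\cH_d(\partial_dM),\qquad
\cL_{d-1}(M)=\tfrac12\,\cH_{d-1}(\partial_{d-1}M).
\end{equation}
Here we follow the convention, implicit in \cite{AST}, that $\partial_{d-1}M$ is a
true boundary: exactly one sheet of $\partial_dM$ ends at each of its points.
This holds for rotation and scale space. The end of Section~\ref{sec:product}
explains what changes without it.

\subsection{Main results}

The four statements below are the main results of \cite{AST}, and carry the same
numbers as they do there. Call a subset of $\Sym$ \emph{orthogonally invariant}
if it is preserved by all the conjugations $S\mapsto QSQ'$, $Q\in O(N)$. For an
orthogonally invariant manifold $L$ of dimension $q$, and $0\le j\le N$, set
\[
F_{q,j}(L)=\int_L\cR_j\,d\cH_q,\qquad
\cR_j(S)=\int_{O(N)}\bigl|(QSQ')_{j\times j}\bigr|^{1/2}\,d\omega(Q).
\]
The subscript $j\times j$ selects the upper left block, $\omega$ is Haar
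probability measure, and $\cH_q$ is computed on $\{t\}\times L$; the choice of
$t$ will turn out not to matter. Clearly $\cR_j$ is invariant under conjugation,
and $\cR_N(S)=|S|^{1/2}$.

\begin{theorem}\label{thm:product}
Let $A\subset\R^N$ and $B\subset\Sym$ be regular stratified manifolds of
dimensions $l$ and $m$, the strata of $B$ being orthogonally invariant. Then
\begin{align*}
\cL_{l+m}(A\times B)&=\gamma^{l/2}\,\cH_l^E(\partial_lA)\,F_{m,l}(\partial_mB),\\
\cL_{l+m-1}(A\times B)&=\tfrac12\gamma^{(l-1)/2}\,
\cH_{l-1}^E(\partial_{l-1}A)\,F_{m,l-1}(\partial_mB)\\
&\qquad+\tfrac12\gamma^{l/2}\,\cH_l^E(\partial_lA)\,F_{m-1,l}(\partial_{m-1}B).
\end{align*}
\end{theorem}

To state the result for $B=\bS$, let
\[
\Sigma_n=\{\lambda\in\R^n:\alpha\le\lambda_1\le\dots\le\lambda_n\le\beta\},
\qquad \Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i).
\]
Empty products equal one, and $\Sigma_0$ is a point of unit mass.

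\begin{theorem}\label{thm:rotation}
For every $N\ge1$,
\begin{align*}
F_{K,N}(\partial_K\bS)&=C_{k,N}\int_{\Sigma_N}\Delta(\lambda)
\prod_{i=1}^N\lambda_i^{-N/2}\,d\lambda,\\
F_{K,N-1}(\partial_K\bS)&=C_{k,N}\int_{\Sigma_N}\cR_{N-1}(\diag\lambda)\,
\Delta(\lambda)\prod_{i=1}^N\lambda_i^{-(N+1)/2}\,d\lambda,\\
F_{K-1,N}(\partial_{K-1}\bS)&=\frac{C_{k,N}}{D_{k,N}}\int_{\Sigma_{N-1}}
\Delta(\lambda)\prod_{i=1}^{N-1}\lambda_i^{-N/2}\\
&\qquad\times\Biggl[\sigma_2^{N-2}\prod_{i=1}^{N-1}(\lambda_i-\alpha)
+\sigma_1^{N-2}\prod_{i=1}^{N-1}(\beta-\lambda_i)\Biggr]d\lambda.
\end{align*}
\end{theorem}

In the corollaries, $|T|=\cH_N^E(T)$ and $|\partial T|=\cH_{N-1}^E(\partial T)$.

\begin{corollary}\label{cor:rotation}
With the integrals of Theorem~\ref{thm:rotation},
\begin{align*}
\cL_{N+K}(T\times\bS)&=\gamma^{N/2}\,|T|\,F_{K,N}(\partial_K\bS),\\
\cL_{N+K-1}(T\times\bS)&=\tfrac12\gamma^{(N-1)/2}\,|\partial T|\,
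F_{K,N-1}(\partial_K\bS)
+\tfrac12\gamma^{N/2}\,|T|\,F_{K-1,N}(\partial_{K-1}\bS).
\end{align*}
\end{corollary}

\begin{corollary}\label{cor:scale}
For scale space,
\begin{align*}
\cL_{N+1}(T\times\bD)&=\widetilde C_{k,N}\,\gamma^{N/2}\,|T|\,
\frac{\sigma_1^{-N}-\sigma_2^{-N}}{N/2},\\
\cL_N(T\times\bD)&=\widetilde C_{k,N}\,\gamma^{(N-1)/2}\,|\partial T|\,
\frac{\sigma_1^{1-N}-\sigma_2^{1-N}}{N-1}
+\tfrac12\gamma^{N/2}\,|T|\,\bigl(\sigma_1^{-N}+\sigma_2^{-N}\bigr),
\end{align*}
where for $N=1$ the quotient with denominator $N-1$ is read as
$\ln(\sigma_2/\sigma_1)$.
\end{corollary}

The lower order LKCs of scale space are the subject of a separate calculation in
\cite[Section~8]{AST}, which we do not revisit.

\subsection{Comparison with existing results}

The only earlier proof for general $N$ that we know of is that of \cite{AST}.
There the three blocks of the metric are computed separately, and its orthogonal
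invariance is deduced from the covariance function. All of this is contained in
the single derivative \eqref{eq:derivative} below. For
Theorem~\ref{thm:rotation}, \cite{AST} evaluates a $K\times K$ Gram determinant
and passes to eigenvalues by comparison with the Gaussian orthogonal ensemble.
The boundary term is then obtained by applying the coarea formula to the extreme
eigenvalues and differentiating in the endpoints. The Jacobian in that step
requires eigenvalue perturbation and a projection in the metric $g$, a
calculation which is omitted there and reported to fill one or two pages. We
replace these steps, which make up Sections 7.2--7.4 of \cite{AST}, by the change
of variables of Section~\ref{sec:spectral}. It also explains the constant
$D_{k,N}^2$, as the ratio of two principal minors of one matrix.

Two ideas are retained from \cite{AST}: the averaging over $O(N)$ in
Section~\ref{sec:product}, and the stratification of Section~\ref{sec:strata},
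for which we give an infinitesimal form of their transversality argument.

Our other tools are classical. The functions $\varphi_{t,S}^2$ form an elliptical
family of densities with Fisher information $4g$, so \eqref{eq:metric} is a form
of the information metric studied by Mitchell \cite{Mitchell} and by Berkane, Oden
and Bentler \cite{BOB}. For $a=0$, formula \eqref{eq:polar} is the polar form of
the invariant metric on $\Sym$; see \cite{Terras,SBBM}. The calculus of the forms
$Q'dQ$ and the volume of $O(N)$ can be found in James \cite{James}. Kuriki and
Takemura \cite{KT} used spectral coordinates on the boundary of the nonnegative
definite cone with its Euclidean metric, and for $N=2$ filters were already
described by two widths and an angle in \cite{SSSW}. Our contribution is only the
observation that these tools give all of Theorem~\ref{thm:rotation} at once. We
derive each of them below.

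As a check on the constants, take the Gaussian kernel with $N=2$. Then
$\gamma=1/2$, $a=0$, $b=1/8$ and $C_{k,2}=\pi/16$, so that
\[
F_{3,2}(\partial_3\bS)=\frac{\pi}{16}
\Bigl[(\alpha+\beta)\ln\frac\beta\alpha-2(\beta-\alpha)\Bigr],\qquad
F_{2,2}(\partial_2\bS)=2^{-5/2}\pi(\beta-\alpha)\ln\frac\beta\alpha.
\]
These reproduce the coefficients of $|T|$ in $\cL_5$ and $\cL_4$ in
\cite[Section~2.7]{AST}.

\section{Before the proofs}\label{sec:before}

No result of \cite{AST} will be used. The computations rest on \eqref{eq:lkc},
Fubini's theorem and change of variables on manifolds.

To confirm that $\bS$ is a stratified set we shall quote two standard facts from
\cite[Chapter~I]{Gibson}, both of which are also used in \cite{AST}. First, the
nonnegative definite matrices are Whitney stratified by rank, the stratum through
$P$ being the orbit $\{GPG':G\text{ invertible}\}$. Second, if the strata of two
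Whitney stratified sets meet transversally, then their intersections form a
Whitney stratification of the intersection of the sets.

\section{Proof of Theorem \ref{thm:product}}

\subsection{The induced metric}\label{sec:metric}

We claim that the squared length of a tangent vector $(\xi,X)$ at $(t,S)$ is
\begin{equation}\label{eq:metric}
\gamma\,\xi'S\xi+a\,\bigl(\Tr S^{-1}X\bigr)^2+b\,\Tr\bigl((S^{-1}X)^2\bigr).
\end{equation}

Diagonalize $S$ and $X$ simultaneously, writing $S=G'G$ and $X=G'\diag(x)\,G$, so
that the $x_i$ are the eigenvalues of $S^{-1}X$. Put $v=G(t-u)$ and $y=G\xi$. In
the direction $(\xi,X)$, the derivative of $\ln|S|$ is $\sum x_i$ and that of
$(t-u)'S(t-u)$ is $2y'v+\sum x_iv_i^2$. The derivative of $\varphi_{t,S}(u)$ is
therefore
\begin{equation}\label{eq:derivative}
|S|^{1/4}\Bigl[\,2\dot k(\|v\|^2)\,y'v+\sum_{i=1}^Nx_i\psi_i(v)\Bigr],
\qquad \psi_i(v)=\tfrac14k(\|v\|^2)+\dot k(\|v\|^2)\,v_i^2.
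\end{equation}
The squared length we want is the integral of the square of
\eqref{eq:derivative}, and $|S|^{1/2}du=dv$. The first term in the bracket is odd
in $v$ and the second is even, so the two are orthogonal. By spherical symmetry
the first contributes $\gamma\|y\|^2=\gamma\,\xi'S\xi$. By \eqref{eq:kappa},
\[
\int\psi_i\psi_j\,dv=\tfrac1{16}+\tfrac12\rho+\int\dot k^2v_i^2v_j^2\,dv
=a+b\,\delta_{ij},
\]
so the second contributes $a(\sum x_i)^2+b\sum x_i^2$. This proves
\eqref{eq:metric}.

The form \eqref{eq:metric} is positive definite. Indeed $\gamma,b>0$ because $h$
is not constant, while $N(b+Na)=\int(\sum\psi_i)^2$ could vanish only if
$r\dot k(r)=-Nk(r)/4$. That would make $h$ a multiple of $\|u\|^{-N/2}$, contrary
to $\int h^2=1$.

\subsection{Volumes of products}\label{sec:product}

By \eqref{eq:metric}, the two factors of $\R^N\times\Sym$ are orthogonal, and the
metric on the second is independent of $t$ and invariant under conjugation by
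$O(N)$. Let $U\subset\R^N$ be a $j$-dimensional manifold and $L\subset\Sym$ an
orthogonally invariant $q$-dimensional one. If the first $j$ rows of
$Q_t\in O(N)$ span the tangent space to $U$ at $t$, then the volume element of
$U\times L$ is
\[
\gamma^{j/2}\bigl|(Q_tSQ_t')_{j\times j}\bigr|^{1/2}\,d\cH_q(S)\,d\cH_j^E(t).
\]
Since conjugation is an isometry of $L$, the integral
$\int_L|(QSQ')_{j\times j}|^{1/2}\,d\cH_q(S)$ does not depend on $Q$. It thus
equals its Haar average, which is $F_{q,j}(L)$. Hence
\begin{equation}\label{eq:product}
\cH_{j+q}(U\times L)=\gamma^{j/2}\,\cH_j^E(U)\,F_{q,j}(L).
\end{equation}
The top stratum of $A\times B$ is $\partial_lA\times\partial_mB$, and the next is
the disjoint union of $\partial_{l-1}A\times\partial_mB$ and
$\partial_lA\times\partial_{m-1}B$. Applying \eqref{eq:product} to these three
products and substituting in \eqref{eq:lkc} proves Theorem~\ref{thm:product}.
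\qed

\medskip
If the convention of Section~\ref{sec:gkf} is dropped, then a part of
$\partial_{d-1}M$ at which $s$ sheets end has weight $1-s/2$ in \eqref{eq:lkc},
this being its mean normal Morse index. Split $\partial_{l-1}A$ and
$\partial_{m-1}B$ according to the value of $s$. The parts of $\partial_{m-1}B$
are orthogonally invariant, so \eqref{eq:product} applies to each part, and the
theorem holds with these weights in place of $1/2$.

\section{Proof of Corollary \ref{cor:scale}}

Taking $S=\nu I$, $X=I$ and $\xi=0$ in \eqref{eq:metric} shows that arc length on
$\bD$ is $\widetilde C_{k,N}\,d\nu/\nu$. Since $\cR_j(\nu I)=\nu^{j/2}$,
\[
F_{1,j}(\partial_1\bD)=\widetilde C_{k,N}\int_\alpha^\beta\nu^{j/2-1}\,d\nu,
\qquad F_{0,N}(\partial_0\bD)=\alpha^{N/2}+\beta^{N/2}.
\]
Now apply Theorem~\ref{thm:product} to $T\times\bD$. \qed

\section{Proof of Theorem \ref{thm:rotation} and Corollary \ref{cor:rotation}}

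\subsection{The strata}\label{sec:strata}

The set $\bS$ is the intersection of the two cones on which $P_1=S-\alpha I$ and
$P_2=\beta I-S$ are nonnegative definite. Stratify them by the ranks of $P_1$ and
$P_2$. For any symmetric $Y$, the matrix $YP_i+P_iY$ is tangent at $S$ to the
stratum of the $i$th cone, and these two matrices add up to $2(\beta-\alpha)Y$.
The strata are therefore transversal, and their intersections form an orthogonally
invariant Whitney stratification of the convex body $\bS$.
Corollary~\ref{cor:rotation} is then Theorem~\ref{thm:product} for $T\times\bS$.

Up to strata of lower dimension, $\partial_K\bS$ is $\bS$ and $\partial_{K-1}\bS$
is its topological boundary $\partial\bS$. We may thus integrate over $\bS$ and
$\partial\bS$.

\subsection{Spectral coordinates}\label{sec:spectral}

Write $S=Q\Lambda Q'$ with $Q\in O(N)$ and $\Lambda=\diag\lambda$. The matrix
$\Omega=Q'dQ$ is skew symmetric, and its $p=N(N-1)/2$ entries above the diagonal
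are a basis of left invariant forms on $O(N)$. The symmetric matrix
$Q'(dS)Q=d\Lambda+\Omega\Lambda-\Lambda\Omega$ has entries $d\lambda_i$ on the
diagonal and $(\lambda_j-\lambda_i)\Omega_{ij}$ off it. So, by \eqref{eq:metric},
the metric on $\Sym$ pulls back to
\begin{equation}\label{eq:polar}
\sum_{i,j}(a+b\,\delta_{ij})\frac{d\lambda_i}{\lambda_i}\frac{d\lambda_j}{\lambda_j}
+2b\sum_{i<j}\frac{(\lambda_j-\lambda_i)^2}{\lambda_i\lambda_j}\,\Omega_{ij}^2.
\end{equation}

Let $E$ be either the simplex $\Sigma_N$ or one of its two faces
\[
E_-=\Sigma_N\cap\{\lambda_1=\alpha\},\qquad E_+=\Sigma_N\cap\{\lambda_N=\beta\},
\]
and let $[E]$ be the set of symmetric matrices whose ordered spectrum lies in $E$.
Then $\bS=[\Sigma_N]$ and $\partial\bS=[E_-]\cup[E_+]$. Let $n\in\{N,N-1\}$ be the
number of eigenvalues that are free on $E$. Freezing an eigenvalue just deletes a
row and a column from the matrix $(a+b\,\delta_{ij})$ in \eqref{eq:polar}, and its
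principal minors of order $n$ all equal
\[
d_n=b^{n-1}(b+na).
\]
In each of the three cases, the volume element on $O(N)\times E$ is therefore
\begin{equation}\label{eq:element}
(2b)^{p/2}\sqrt{d_n}\;\Delta(\lambda)\prod_{i=1}^N\lambda_i^{-(N-1)/2}
\prod_{i\text{ free}}\frac{d\lambda_i}{\lambda_i}\;
\Bigl|\bigwedge_{i<j}\Omega_{ij}\Bigr|.
\end{equation}

The last factor integrates to the volume $V_N$ of $O(N)$ in the metric
$\sum_{i<j}\Omega_{ij}^2$. The last column $Qe_N$ satisfies
$\|d(Qe_N)\|^2=\sum_{i<N}\Omega_{iN}^2$, so $Q\mapsto Qe_N$ is a Riemannian
submersion onto the unit sphere, with fibers isometric to $O(N-1)$. Thus
$V_N/V_{N-1}$ is the area of that sphere, and since $V_1=2$,
\[
V_N=\prod_{j=1}^N\frac{2\pi^{j/2}}{\Gamma(j/2)}
=2^N\pi^{p/2}\prod_{j=1}^N\frac{\Gamma(1/2)}{\Gamma(j/2)}.
\]
As $p+N=K$, the definitions \eqref{eq:constants} say precisely that
\begin{equation}\label{eq:identify}
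C_{k,N}=2^{-N}V_N\,(2b)^{p/2}\sqrt{d_N},\qquad D_{k,N}=\sqrt{d_N/d_{N-1}}.
\end{equation}

On the relative interior of $E$ the eigenvalues are distinct. There the map
$(Q,\lambda)\mapsto S$ is an immersion, by \eqref{eq:polar}, and it is
$2^N$-to-one, since $S$ determines each column of $Q$ up to sign. The product of
$O(N)$ with the relative boundary of $E$ has dimension less than $p+n$, so its
image under this smooth map is $\cH_{p+n}$-null. Integrating \eqref{eq:element},
dividing by $2^N$ and using \eqref{eq:identify}, we obtain
\begin{equation}\label{eq:master}
\int_{[E]}\cR_j\,d\cH_{p+n}
=C_{k,N}\sqrt{\frac{d_n}{d_N}}\int_E\cR_j(\diag\lambda)\,\Delta(\lambda)
\prod_{i=1}^N\lambda_i^{-(N-1)/2}\prod_{i\text{ free}}\frac{d\lambda_i}{\lambda_i}.
\end{equation}

\subsection{The three integrals}

Recall that $\cR_N(\diag\lambda)=\prod\lambda_i^{1/2}$. The first two formulae of
Theorem~\ref{thm:rotation} are \eqref{eq:master} with $E=\Sigma_N$ and $j=N$,
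$N-1$.

For the third, take $j=N$ and $E=E_\pm$, so that the constant in
\eqref{eq:master} is $C_{k,N}/D_{k,N}$. On $E_-$ we have $\lambda=(\alpha,\mu)$
with $\mu\in\Sigma_{N-1}$, and the integrand is
\[
\alpha^{1-N/2}\,\Delta(\mu)\prod_{i=1}^{N-1}(\mu_i-\alpha)\,\mu_i^{-N/2}\,d\mu,
\qquad \alpha^{1-N/2}=\sigma_2^{N-2}.
\]
On $E_+$ we have $\lambda=(\mu,\beta)$, which gives the same expression with
$\sigma_1^{N-2}$ and $\beta-\mu_i$ in place of $\sigma_2^{N-2}$ and $\mu_i-\alpha$.
The two faces meet only in their relative boundaries, so $[E_-]\cap[E_+]$ is null.
Adding the two integrals completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AST}
\textsc{Adler, R. J., Subag, E.} and \textsc{Taylor, J. E.} (2012).
Rotation and scale space random fields and the Gaussian kinematic formula.
\textit{Ann. Statist.} \textbf{40} 2910--2942. arXiv:1112.6151.

\bibitem{AT}
\textsc{Adler, R. J.} and \textsc{Taylor, J. E.} (2007).
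\textit{Random Fields and Geometry}. Springer, New York.

\bibitem{BOB}
\textsc{Berkane, M., Oden, K.} and \textsc{Bentler, P. M.} (1997).
Geodesic estimation in elliptical distributions.
\textit{J. Multivariate Anal.} \textbf{63} 35--46.

\bibitem{Gibson}
\textsc{Gibson, C. G., Wirthm\"uller, K., du Plessis, A. A.} and
\textsc{Looijenga, E. J. N.} (1976).
\textit{Topological Stability of Smooth Mappings}.
Lecture Notes in Math. \textbf{552}. Springer, Berlin.

\bibitem{James}
\textsc{James, A. T.} (1954).
Normal multivariate analysis and the orthogonal group.
\textit{Ann. Math. Statist.} \textbf{25} 40--75.

\bibitem{KT}
\textsc{Kuriki, S.} and \textsc{Takemura, A.} (2000).
Some geometry of the cone of nonnegative definite matrices and weights of
associated $\bar\chi^2$ distribution.
\textit{Ann. Inst. Statist. Math.} \textbf{52} 1--14.

\bibitem{Mitchell}
\textsc{Mitchell, A. F. S.} (1989).
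The information matrix, skewness tensor and $\alpha$-connections for the general
multivariate elliptic distribution.
\textit{Ann. Inst. Statist. Math.} \textbf{41} 289--304.

\bibitem{SBBM}
\textsc{Said, S., Bombrun, L., Berthoumieu, Y.} and \textsc{Manton, J. H.} (2017).
Riemannian Gaussian distributions on the space of symmetric positive definite
matrices. \textit{IEEE Trans. Inform. Theory} \textbf{63} 2153--2170.
arXiv:1507.01760.

\bibitem{SSSW}
\textsc{Shafie, K., Sigal, B., Siegmund, D.} and \textsc{Worsley, K. J.} (2003).
Rotation space random fields with an application to fMRI data.
\textit{Ann. Statist.} \textbf{31} 1732--1771.

\bibitem{SW}
\textsc{Siegmund, D. O.} and \textsc{Worsley, K. J.} (1995).
Testing for a signal with unknown location and scale in a stationary Gaussian
random field. \textit{Ann. Statist.} \textbf{23} 608--639.

\bibitem{Taylor}
\textsc{Taylor, J. E.} (2006).
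A Gaussian kinematic formula. \textit{Ann. Probab.} \textbf{34} 122--158.

\bibitem{Terras}
\textsc{Terras, A.} (1988).
\textit{Harmonic Analysis on Symmetric Spaces and Applications II}.
Springer, New York.

\end{thebibliography}

\end{document}
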